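\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\title{Period maps and the Euler characteristic of the moduli spaces of smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\p}{{\mathrm P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator\Eu{Eu}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Crit{Crit}
\DeclareMathOperator\Sing{Sing}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\begin{document}
\maketitle

\begin{abstract}
We determine the sign and the order of growth of the orbifold Euler characteristic of the moduli space $\M_{d,n}$ of smooth degree $d$ hypersurfaces of $\C\p^n$, $n\geq 2$. The number $(-1)^{\dim\M_{d,n}}\chi(\M_{d,n})$ is never negative, and for fixed $n$ and large $d$ it lies between $\exp(cd^n)$ and $\exp(Cd^n)$ with $c>0$. The sign comes from a general theorem on affine varieties that carry a variation of Hodge structure. For the lower bound we compare such a variety with a boundary stratum around which the monodromy is finite, and apply this to three successive toric degenerations.
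\end{abstract}

\section*{Introduction}

Let $\Pi_{d,n}$ be the space of complex forms of degree $d\geq 3$ in $x_0,\ldots,x_n$, $n\geq 2$. Let $U_{d,n}\subset\Pi_{d,n}$ be the complement of the discriminant and $\M_{d,n}=[\p U_{d,n}/\mathrm{PGL}_{n+1}(\C)]$ the moduli stack of smooth hypersurfaces. Results on the rational cohomology of these spaces are mostly of three kinds.
\begin{enumerate}
\item (Division) The cohomology of $U_{d,n}$ is that of $\GL_{n+1}(\C)\times\M_{d,n}$, see~\cite{ps}.
\item (Stability) In degrees below $(d+1)/2$ the space $\M_{d,n}$ has the cohomology of a point, see~\cite{tom}.
\item (Small degrees) Conical resolutions give the full answer for plane curves of degree $\leq 5$ and for cubic surfaces \cite{vas,gor}. A.~Berdnikov and A.~Gorinov \cite{bg} obtain similar answers for nodal plane cubics and quartics and nodal cubic surfaces.
\end{enumerate}
In each case the cohomology one finds is small, and none of these results says how complicated $\M_{d,n}$ is as a whole when $d$ is large. For moduli of curves that question was answered by J.~Harer and D.~Zagier \cite{hz}, whose formula shows that the orbifold Euler characteristic has sign $(-1)^{\dim}$ and grows very fast. In this paper we establish both facts for hypersurfaces of every dimension, although no formula is available.

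If an algebraic group $G$ acts on a variety $A$ with finite stabilisers, then $\chi([A/G])$ denotes the Euler characteristic of the orbit space with each orbit weighted by the inverse of the order of its stabiliser. It is additive, and multiplicative in finite \'etale covers. We set $e(\mathcal A)=(-1)^{\dim\mathcal A}\chi(\mathcal A)$. Our main results are the following.

\begin{theorem}\label{sign}
We have $e(\M_{d,n})\geq 0$ for all $d\geq 3$ and $n\geq 2$.
\end{theorem}

\begin{theorem}\label{growth}
For every $n\geq 2$ there is a constant $C$ such that for all sufficiently large $d$
$$\exp(c_nd^n-Cd^{n-1})\leq e(\M_{d,n})\leq\exp(Cd^n),$$
where
$$c_n=\frac{1}{n!\,(2n+2)^n}\log\frac{3^{2^n-2}}{2n+2}>0.$$
\end{theorem}

In particular, every degree $N$ finite \'etale cover of $\M_{d,n}$ by a variety has total Betti number at least $N\exp(c_nd^n-Cd^{n-1})$. Theorem~\ref{sign} is an instance of a general phenomenon.

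\begin{theorem}\label{affine}
If a smooth affine variety $A$ carries a polarised integral variation of Hodge structure whose period map has discrete fibres, then $e(A)\geq 0$.
\end{theorem}

{\bf Remark.} For projective varieties, inequalities of this type are due to D.~Arapura and B.~Wang \cite{aw} and to Y.~Deng and B.~Wang \cite{dw}. In the non-compact case, perverse sheaves are known to have non-negative Euler characteristic when the logarithmic cotangent bundle is nef. This applies to moduli of curves and abelian varieties \cite{ap} and to Hermitian locally symmetric spaces \cite{at}, and so it gives theorem~\ref{sign} for plane curves and for the few further hypersurfaces with a Hermitian period domain. A general period image is singular and has no such compactification; we treat it in theorem~\ref{mather}. We know of no earlier result on the growth of $\chi(\M_{d,n})$, even for $n=2$.

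{\bf Remark.} We do not claim that $c_n$ is optimal. Nor do we estimate the Euler characteristic of the coarse moduli space, which also involves hypersurfaces with automorphisms.

\medskip

The main difficulty is the lower bound, since a stratification only expresses $\chi(\M_{d,n})$ as an alternating sum of large terms. We avoid cancellation by means of a \emph{filling inequality} (proposition~\ref{fill}): if the monodromy around a suitable boundary stratum $S$ of $A$ has finite order $\kappa$, then $e(A)\geq e(S)/\kappa$. We first let a hypersurface degenerate to one that contains the coordinate hyperplanes with high multiplicity. From the resulting stratum we split off the moduli space of Laurent polynomials whose Newton polytope is a large simplex. Finally we break these into quadrics, where one can count real chambers.

Section~\ref{periods} develops the general method and contains the proofs of theorems~\ref{sign} and~\ref{affine}. Section~\ref{toric} collects what we need on toric hypersurfaces. The three degenerations occupy sections~\ref{first}--\ref{third}, and the upper bound is proved in section~\ref{upper}. The following notation is used throughout.

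\begin{center}
\begin{tabular}{|c|l|}
\hline
$e(\mathcal A)$ & $(-1)^{\dim\mathcal A}\chi(\mathcal A)$\\ \hline
$\tilde A$, $Q$ & the level cover of $A$ and its group, section~\ref{positive}\\ \hline
$\Eu_Z$ & the local Euler obstruction of a variety $Z$\\ \hline
$\varepsilon(A)$ & $(-1)^{\dim A}\varphi_*1_A$, for a given map $\varphi$ defined on $A$\\ \hline
$T$ & the diagonal torus of $\GL_{n+1}(\C)$\\ \hline
$O(\cdot)$ & a bound whose constant depends only on $n$\\ \hline
\end{tabular}
\end{center}

\section{Period maps and Euler characteristics}\label{periods}

Here is the simplest case of the filling inequality. Suppose a non-constant variation of Hodge structure on a curve $A$ has monodromy of finite order $\kappa$ at a puncture. Filling in the puncture gives a hyperbolic orbifold, so $e(A)>1/\kappa$. In higher dimensions we replace hyperbolicity by a positivity theorem for perverse sheaves (section~\ref{positive}). We then realise the boundary stratum as a quotient of a perverse sheaf (section~\ref{fillings}).

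\subsection{Constructible functions on period images}\label{positive}

A \emph{variation} will mean a polarised integral variation of Hodge structure. Given one on a smooth variety $A$, with period domain $\mathcal D$, we fix a neat normal subgroup $\Gamma$ of finite index in the group of integral isometries. Let $Q$ be the quotient group and $\tilde A\to A$ the resulting $Q$-cover, the \emph{level cover}. By \cite[Theorem 1.1]{bbt}, the closure $Y_0$ of the image of $\tilde A\to\Gamma\backslash\mathcal D$ is a quasi-projective variety, and the period map $\varphi:\tilde A\to Y_0$ is regular.

The \emph{function} of a constructible complex is the Euler characteristic of its stalks. Both $R\varphi_*$ and $R\varphi_!$ induce on functions the operation $\varphi_*$ of fibrewise integration with respect to $\chi$. We call a constructible function \emph{positive} if, locally in the analytic topology, it is the function of a perverse sheaf. Finite maps preserve positivity. A positive function is a sum $\sum n_Z(-1)^{\dim Z}\Eu_Z$, where the $n_Z\geq 0$ are the multiplicities of the characteristic cycle.

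\begin{theorem}\label{mather}
Let $Z\subset Y_0\times(\C^*)^l$, $l\geq 0$, be closed and irreducible.
\begin{enumerate}
\item The number $\mathrm m(Z)=(-1)^{\dim Z}\int\Eu_Z\,d\chi$ is $\geq 0$. Hence positive functions on $Y_0\times(\C^*)^l$ have non-negative integrals.
\item If $Z\to(\C^*)^l$ is generically finite and the closure $\mathcal V$ of its image has finite stabiliser in $(\C^*)^l$, then $\mathrm m(Z)>0$.
\end{enumerate}
\end{theorem}

{\bf Proof.} Choose a projective compactification $\bar Z$ and a resolution $W\to\bar Z$ on which the ideal of $\bar Z\setminus Z$ becomes the ideal of a divisor $\sum m_iD_i$, with $D=\bigcup D_i$ a simple normal crossing divisor. The variation on $W\setminus D$ has unipotent local monodromy. Let $(E,\theta)$ be the Higgs bundle of its canonical extension. After further blow-ups the tangent bundle of the smooth part of $Z$ extends to a subbundle $\mathcal T\subset\End E\oplus\mathcal O^l$. Over $W\setminus D$ this is the pullback of the Nash bundle of $Z$.

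The values of $\theta$ commute, so the Higgs field of $\End E\oplus\mathcal O^l$ kills $\mathcal T$. The dual of a subbundle with this property is nef, see \cite{zuo} and \cite[Theorem 1.2, Remarks 1.6]{bru}. We claim that
\begin{equation}\label{gb}
\mathrm m(Z)=\int_Wc_{top}(\mathcal T^*).
\end{equation}

Let $\tau:T_W(-\log D)\to\mathcal T$ be the differential. Take a point of $D$ and local equations $z_i$ of the components through it. Then $\tau(\sum a_iz_i\partial_{z_i})\neq 0$ at this point whenever the $a_i$ are $\geq 0$ and not all zero. Indeed, the first component of this vector is the graded part of $\sum a_iN_i$, where the $N_i$ are the monodromy logarithms. As $\sum a_iN_i$ is a $(-1,-1)$-morphism of the limit mixed Hodge structure, its graded part vanishes only if it does. So $\tau(\sum a_iz_i\partial_{z_i})=0$ is a system of rational linear equations in the $a_i$. A non-zero non-negative integer solution would give an arc $z_i=t^{a_i}$ tending to $D$ along which the monodromy is trivial and the torus coordinates converge. The period map converges along such an arc \cite{gri}, contradicting the properness of $W\setminus D\to Z$.

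Let $\xi_i$ be a smooth section of $T_W(-\log D)$ equal to $z_i\partial_{z_i}$ along $D_i$. Let $\eta_i$ be a cut-off function equal to $1$ near $D_i$ and supported in its $\epsilon$-neighbourhood. Set $v=-\tau(\sum\eta_i\xi_i)$. Set also $h=-\log\sum\|s_j\|^2$, where the $s_j$ are sections of a very ample bundle that generate the ideal of $\bar Z\setminus Z$. Then $h$ is an exhaustion function of $Z$, and locally on $W$ it is $-\sum m_i\log|z_i|^2$ plus a smooth function. By compactness, if $\epsilon$ is small, there is a neighbourhood of $D$ on which $v$ has no zeros and, off $D$, $\mathrm{Re}\,\partial h(v)>0$.

By Kashiwara's index theorem \cite[Theorem 9.5.3]{ks}, $\mathrm m(Z)$ is the intersection number of the conormal variety of $Z$ with the graph of $dh$. This is the Euler number of $\mathcal T^*$ over $\{h\leq R\}$, $R\gg 0$, relative to the section $\partial h$. Near $D$ this section is homotopic through nowhere zero sections to the metric dual of $v$, which extends over $D$ without zeros. This proves (\ref{gb}).

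Every cone in a nef bundle meets the zero section non-negatively \cite[8.2]{laz}, and part 1 follows. Applying this to the normal cone of the zero scheme of a section, we see that (\ref{gb}) is positive as soon as some section of $\mathcal T^*$ has an isolated zero.

Invariant forms $u\in\C^l$ on the torus give sections of $\mathcal T^*$. So for part 2 it suffices to show that the $l$-dimensional conormal variety of $\mathcal V$ dominates the space of the $u$'s; cf.~\cite{wei} for abelian varieties. Suppose it does not. In logarithmic coordinates the conormal variety is Lagrangian. Hence a general fibre of its projection to the $u$'s is parallel to the conormal space of the image, and is locally an affine subspace of positive dimension. Taking Zariski closures, we find that a general point of $\mathcal V$ lies on a coset of a non-trivial subtorus contained in $\mathcal V$. There are countably many subtori, so one of them stabilises $\mathcal V$.$\clubsuit$

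\subsection{The sign}\label{signs}

{\bf Proof of theorem~\ref{affine}.} The map $\varphi:\tilde A\to Y_0$ is affine and quasi-finite, so $R\varphi_*\Q[\dim A]$ is perverse \cite[4.1]{bbd}. Thus $\varepsilon(\tilde A)$ is positive, and its integral $|Q|\,e(A)$ is $\geq 0$.$\clubsuit$

Let a connected reductive group $G$ act with finite stabilisers on a smooth affine variety $A$. We say that a $G$-equivariant variation is \emph{immersive} if the kernel of the differential of its period map is everywhere the tangent space to the orbit. In this case the stabiliser of a point of $\tilde A$ acts trivially on a slice. So $\tilde A/G$ is a smooth affine variety, its period map is an immersion, and the order of the stabilisers is locally constant. Applying theorem~\ref{affine} to each component we get
\begin{equation}\label{gerbe}
e(\tilde A/G)\geq e([\tilde A/G])=|Q|\,e([A/G])\geq 0.
\end{equation}

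{\bf Proof of theorem~\ref{sign}.} Take $A=U_{d,n}$ and $G=\GL_{n+1}(\C)$, so that $e(\M_{d,n})=d\cdot e([A/G])$. Consider the sum of the primitive cohomology of $\{f=0\}$ and that of the cyclic cover $\{y^d=f\}$. This variation is immersive by Griffiths' infinitesimal Torelli theorem; the second summand is only needed for cubic surfaces.$\clubsuit$

\subsection{The filling inequality}\label{fillings}

Let a torus $T_0$, possibly trivial, act on a smooth affine variety $M$, and let $\V$ be a $T_0$-equivariant variation on $M$. Set $\T=(\C^*)^\nu$. A \emph{filling} of $M$ is a smooth affine variety $\mathcal W$ with an action of $T_0\times\T$ and a smooth map $t:\mathcal W\to\C^\nu$ such that
\begin{itemize}
\item all stabilisers are finite, and $t$ is $T_0$-invariant and $\T$-equivariant;
\item $t^{-1}(1,\ldots,1)=M$;
\item the pullback of $\V$ to $\{t_1\cdots t_\nu\neq 0\}\cong M\times\T$ has finite local monodromy along $t_1\cdots t_\nu=0$.
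\end{itemize}
Set $S=t^{-1}(0)$, and let $\kappa$ be the largest order of the local monodromy group at a point of $S$. After extracting roots of the $t_i$ the variation extends \cite{gri}; its restriction to $S$ is the \emph{limit variation}.

Let $\tilde{\mathcal W}$ be the normalisation of $\mathcal W$ in $\tilde M\times\T$, and let $\tilde S$ be the reduced preimage of $S$. Then $\tilde S\to S$ is finite \'etale, of degree everywhere $\geq|Q|/\kappa$. The geometric quotient $M^+=\tilde{\mathcal W}/(T_0\times\T)$ is affine. It contains $M^\circ=\tilde M/T_0$ as an open subset and $S^+=\tilde S/(T_0\times\T)$ as a closed one, and the period map extends to it.

\begin{lemma}\label{local}
Let $\varphi:M^+\to Y$ be a morphism through which the period map factors. Let $Y'\subset Y$ be open in the analytic topology and $\Omega\subset\varphi^{-1}(Y')$ open and closed. Suppose that $\V$ is immersive over $M^\circ\cap\Omega$, and the limit variation over $S^+\cap\Omega$. Then $\varepsilon(M^\circ\cap\Omega)-\varepsilon(S^+\cap\Omega)$ is a positive function on $Y'$.
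\end{lemma}

{\bf Proof.} Let $j$ and $i$ be the inclusions of $M^\circ$ and $S^+$. The complex $\mathcal P=Rj_*\Q[\dim M^\circ]$ is perverse, and there is an exact sequence of perverse sheaves
$$0\to\mathcal K\to\mathcal P\to i_*{}^pH^0(i^*\mathcal P)\to 0.$$
Near a point of $S^+\cap\Omega$ the stabiliser acts trivially on a slice in $\tilde S$. So $M^+$ is locally the product of $S^+$ and the quotient of a $\nu$-disc by a finite diagonal group, and $M^\circ$ is locally homotopy equivalent to a $\nu$-torus. Therefore on $S^+\cap\Omega$ the sheaf ${}^pH^0(i^*\mathcal P)$ is the rank one local system $i^*R^\nu j_*\Q$, shifted by $\dim S^+$.

Since $M^+$ is affine, $R\varphi_*$ is right t-exact \cite[4.1.1]{bbd}, so ${}^pH^1(R\varphi_*\mathcal K)=0$. Hence $R\varphi_*\mathcal P\to R\varphi_*i_*{}^pH^0(i^*\mathcal P)$ is surjective on ${}^pH^0$. The same holds for the direct summands over $Y'$ that correspond to $\Omega$. Both these summands are perverse, because $\varphi$ is quasi-finite on $M^\circ\cap\Omega$ and on $S^+\cap\Omega$. The kernel is a perverse sheaf with the required function.$\clubsuit$

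\begin{Prop}\label{fill}
If $\V$ and the limit variation are immersive, then
$$e([M/T_0])\geq e([S/(T_0\times\T)])/\kappa.$$
\end{Prop}

{\bf Proof.} Apply lemma~\ref{local} and theorem~\ref{mather} to each component of $M^+$, with $Y'=Y=Y_0$. This gives $e(M^\circ)\geq e(S^+)$ on that component. Now pass to stacks as in (\ref{gerbe}), noting that the stabilisers over $S^+$ contain the generic stabiliser over $M^\circ$.$\clubsuit$

{\bf Remark.} It is enough for $\V$ to be equivariant after an isogeny of $T_0$, since an isogeny divides both sides by its degree.

\section{Preliminaries on toric hypersurfaces}\label{toric}

\subsection{Twisted cohomology}\label{twisted}

Let $P$ be an $n$-dimensional lattice polytope and $(Z,L)$ its polarised toric variety. We declare some facets of $P$ \emph{open} and the others \emph{framed}, and let $B\subset Z$ be the union of the divisors of the framed facets. We require $Z$ to be smooth along the divisors of the open facets, so that $\Omega^1_Z(\log B)$ is locally free.

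A section $F=\sum F_mx^m$ of $L$ with zero locus $X$ is \emph{non-degenerate} if the section $dF$ of $\Omega^1_Z(\log B)\otimes L|_X$ has no zeros. By \cite[Chapter 10, Theorem 1.2]{gkz}, the degenerate sections are the zeros of the polynomial
$$\delta_P=\prod_\Gamma E_\Gamma^{(-1)^{\mathrm{codim}\,\Gamma}}.$$
Here $\Gamma$ runs over $P$ and the non-empty intersections of open facets, and $E_\Gamma$ is the principal determinant. A tangent vector $\dot F$ at $F$ is \emph{trivial} if $\dot F|_X$ is the derivative of $F$ along a vector field on $Z$ tangent to $B$.

An \emph{exponent} is a pair $(s,p)$, where $s\in(0,1)$ is rational and $p$ is a rational point of the affine span of $P$. A hyperplane $\alpha=0$, with $\alpha$ a primitive integral affine function, is \emph{resonant} if $s\alpha(p)\in\Z$. We always assume that the open facets are resonant and the framed ones are not. The function $(x^p/F)^s$ then defines a rank one local system on $Z\setminus(B\cup X)$ whose direct image to $Z$ is its extension by zero. Its $n$-th cohomology, the \emph{twisted cohomology}, is thus a polarised complex variation of Hodge structure over the space of non-degenerate $F$. Adding the Galois conjugates, which have the same resonant hyperplanes, we get a variation.

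The Hodge filtration is computed by the logarithmic de Rham complex on a toric resolution, see \cite{ev}. Its smallest piece is $H^0(\Lambda)$ for a line bundle $\Lambda$, with basis
$$x^\gamma(x^p/F)^s\,d\log x_1\wedge\cdots\wedge d\log x_n,\qquad\gamma\in\Z^n,\quad p+\gamma/s\in\mathrm{Int}\,P,$$
in coordinates on the torus. On this piece the differential of the period map is the cup product with the Kodaira--Spencer class in $H^1(T_Z(-\log(B+X)))$. Using the sequence
$$0\to T_Z(-\log(B+X))\to T_Z(-\log B)\to L|_X\to 0$$
we obtain the following.
\begin{itemize}
\item[$(*)$] If the differential of the period map kills $\dot F$, then for every $A\in H^0(\Lambda)$ the section $A\dot F|_X$ is the derivative of $F$ along a $\Lambda$-valued vector field tangent to $B$.
\end{itemize}
We say that \emph{Torelli holds} if all such $\dot F$ are trivial. By $(*)$, this is so when $\Lambda$ is trivial.

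\subsection{Critical points}\label{critical}

Suppose that the open facets have a common face (we take $P$ if there are none) and that $K_Z+B+L$ is ample. Choose a point $m_*$ in the relative interior of this face. For non-degenerate $F$ the section
$$\sigma_F=dF-F\,d\log x^{m_*}\in H^0(\Omega^1_Z(\log B)\otimes L)$$
has no zeros on $X$. It has none on $B\setminus X$ either, as its residues there are non-zero. Since $Z\setminus B$ is affine, the zero scheme $\Crit F$ is finite. It is the critical scheme of $F/x^{m_*}$, and its length is $\mu=c_n(\Omega^1_Z(\log B)\otimes L)$.

\begin{lemma}\label{crit}
\begin{enumerate}
\item Every section of $L$ that vanishes on $\Crit F$ is the contraction of $\sigma_F$ with a vector field tangent to $B$. In particular, $\dot F$ is trivial if $\dot F/F$ is constant on $\Crit F$.
\item Suppose $H^0(\Lambda)$ has no base points off $B$, and no non-zero element of the span of $H^0(\Lambda)\cdot H^0(\Lambda)$ vanishes on $\Crit F$. Then Torelli holds at $F$.
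\end{enumerate}
\end{lemma}

{\bf Proof.} By the Koszul complex of $\sigma_F$ and Serre duality, part 1 follows from the vanishing of
$$H^{n-a+1}\big(Z,\Omega^a_Z(\log B)(-B)\otimes\mathcal O(K_Z+B+(a-1)L)\big),\qquad 2\leq a\leq n.$$
This is the logarithmic Bott vanishing theorem for an ample bundle on a projective toric variety \cite[Theorem 1.1]{fuj}.

Part 2 is a variant of Donagi's symmetriser argument. By $(*)$, for each $A\in H^0(\Lambda)$ there is an $A'\in H^0(\Lambda)$ with $A\dot F=A'F$ on $\Crit F$. By the second hypothesis $A'$ is unique, so it is linear in $A$. The section $A_1'A_2-A_2'A_1$ vanishes on $\Crit F$, hence identically. Taking for $A_1$ an eigenvector, we get $A'=cA$ for all $A$ and some constant $c$. So $\dot F=cF$ on $\Crit F$.$\clubsuit$

\subsection{Degenerations}\label{degenerations}

Let $\Psi$ be a lattice of integer functions on the lattice points of $P$. Suppose that the functions in some open cone of $\Psi$ extend to convex piecewise linear functions with the same maximal domains of linearity, the \emph{cells}. A \emph{wall} is the hyperplane spanned by a common facet of two cells. A facet of a cell is open if it lies in an open facet of $P$. We assume that along the open facets the cells are smooth and the walls are transversal to the faces of $P$.

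Choose a basis $\psi_1,\ldots,\psi_\nu$ of $\Psi$ inside the cone, and set
$$F_t=\sum F_m\,t_1^{\psi_1(m)}\cdots t_\nu^{\psi_\nu(m)}x^m.$$
By \cite[Chapter 10, Theorem $1.12'$]{gkz}, the initial form of $\delta_P$ is the same for all $\psi_i$, and it has the same zeros as the product of the $\delta_C$ over the cells $C$. So $\delta_P(F_t)$ is a monomial in $t$ times a polynomial $\tilde\delta(F,t)$ that equals this initial form whenever some $t_i=0$. We set
\begin{equation}\label{chart}
\mathcal W=\{(F,t)\mid\tilde\delta(F,t)\neq 0\},\qquad\lambda\cdot(F,t)=(F_{\lambda^{-1}},\lambda t)\ \mbox{ for }\lambda\in\T.
\end{equation}
Then $S=\mathcal W\cap\{t=0\}$ consists of those $F$ that are non-degenerate on every cell.

\begin{lemma}\label{nearby}
Suppose no wall is resonant. Then the twisted cohomology of $F_t$ has finite local monodromy along $t_1\cdots t_\nu=0$, and the limit local system on $S$ is the sum of the twisted cohomologies of the cells. If $\psi\in\Psi$ equals an integral affine function $\ell_C$ on each cell $C$, then the loop $\psi$ acts on the summand of $C$ as $\exp(\pm2\pi i\,s\ell_C(p))$.
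\end{lemma}

{\bf Proof.} Take a $\psi$ in the cone with all $\ell_C$ integral; such $\psi$ generate a subgroup of finite index in $\Psi$. It defines a toric degeneration of $Z$ into the union of the varieties $Z_C$. For $F\in S$ the family of hypersurfaces is transversal to the strata.

Take a point that lies on at least two of the $Z_C$. The local nearby fibre of $Z\setminus(B\cup X)$ at this point is homotopy equivalent to a torus, whose fundamental group contains the normal vector of a wall. The local system has non-trivial monodromy along this vector, so the nearby cycles vanish at the point. The complex of nearby cycles therefore splits as a sum over the cells. Along the rest of $Z_C$ the family is locally trivial. The substitution that makes $\ell_C$ zero multiplies $(x^p/F_t)^s$ by $t^{-s\ell_C(p)}$, which gives the monodromy.$\clubsuit$

{\bf Remark.} We will not need to identify the limit Hodge filtration. By \cite[Proposition 1.13]{del}, a polarised complex variation on a smooth variety is a sum of irreducible ones tensored with constant ones, and an irreducible one is determined by its local system up to a shift. So a vector killed by the differential of the limit period map is also killed for the twisted cohomology of each cell.

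\section{Hypersurfaces near the multiple coordinate hyperplanes}\label{first}

From now on $n\geq 2$ is fixed and $d$ is sufficiently large. We write $\Pi=\Pi_{d,n}$, $U=U_{d,n}$ and $G=\GL_{n+1}(\C)$.

\subsection{The boundary stratum}\label{stratum}

Let $P=\{m\in\mathbb R^{n+1}_{\geq 0}\mid\sum m_i=d\}$, with all facets open, and let $\beta$ be its barycentre. Write $d=(n+1)k+r$ with $1\leq r\leq n+1$, and $x^k=(x_0\cdots x_n)^k$. Let $\Psi$ be spanned by the functions $b_i(m)=\max(k-m_i,0)$, and let $\T_1$ be the corresponding torus. The walls are $m_i=k$, and the cells are
$$P_I=\{m\in P\mid m_i\leq k\mbox{ for }i\in I,\ m_j\geq k\mbox{ for }j\notin I\},\qquad I\subsetneq\{0,\ldots,n\}.$$
The \emph{central} cell $P_\varnothing$ is a simplex with vertices $v_j=(k,\ldots,k)+re_j$, where the $e_j$ are the basis vectors. Its monomials span $\Pi_0=x^k\Pi_{r,n}$. Its only possible interior lattice point is $\beta$, which is integral when $r=n+1$. The other cells are called \emph{outer}. Let $\mathcal W$ and $S$ be as in (\ref{chart}).

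For $i\neq j$ let $\mathfrak n_{ij}$ be the operator that takes $x^m$ to $x_j\partial_ix^m$ if $m_i\leq k\leq m_j$, and to $0$ otherwise. On the cell $P_I$ it acts as $x_j\partial_i$ if $i\in I$, $j\notin I$, and as zero otherwise. These operators commute and generate a unipotent group $H$ that preserves $S$ and is normalised by $T\times\T_1$.

For each $i$ choose $j(i)\notin\{0,i\}$. Let $S^\flat\subset S$ be given by the vanishing of the coefficients of $x^kx_{j(i)}^rx_j/x_i$ for all $j\neq i$. The group $H$ shifts these coefficients by a triangular matrix with diagonal entries $kF_{v_{j(i)}}\neq 0$. Hence $S\cong H\times S^\flat$. We set
$$\mathcal S=[S^\flat/(T\times\T_1)].$$
Let $\Delta_i$ be the discriminant of $F$ on the edge that starts at $v_{j(i)}$ in the direction $e_{j(i)}-e_i$. The $F_{v_j}$ and the $\Delta_i$ are $2n+2$ semi-invariant units on $S$ with independent weights, so $T\times\T_1$ acts with finite stabilisers.

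In section~\ref{second} we will need a truncated version of the outer cells. Let $q$ be the even number among $k-4$ and $k-3$. The set
$$\nabla=\{m\in P\mid m_i\leq k\mbox{ for }i\geq 1,\ b_1+\cdots+b_n\leq q\}$$
is a standard simplex dilated $q$ times, with a vertex at $v_0$. For $I\neq\varnothing$ let $P_I'$ be the convex hull of the lattice points of $P_I\setminus\nabla$. If $0\in I$, then $P'_I=P_I$. Otherwise $P_I'$ is cut out of $P_I$ by
$$\sum_{i\in I}\frac{b_i}{q+1}+\sum_{j\notin I,\,j\neq 0}(m_j-k)\geq 1,$$
and we declare the new facet framed. The group $H$ preserves the span of the monomials outside $\nabla$.

\begin{lemma}\label{outer}
Consider either the polytopes $P_I$, $I\neq\varnothing$, or the polytopes $P'_I$, $I\neq\varnothing$. Let $F$ be non-degenerate on each of them.
\begin{enumerate}
\item Torelli holds on each polytope for every exponent with $1/5<s<1/3$.
\item If $\dot F$ is trivial on each polytope, then on their union it agrees with a vector tangent to the orbit of $H\rtimes(T\times\T_1)$.
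\end{enumerate}
\end{lemma}

{\bf Proof.} Let $R$ be the polytope with index $I$. It satisfies the assumptions of section~\ref{critical}, and its volume is of order $d^n$. By Demazure's description of toric vector fields, those tangent to $B$ are spanned by the invariant ones and the $x_j\partial_i$, $i\in I$, $j\notin I$. So by lemma~\ref{crit} the sections of $L$ that vanish on $\Crit F$ form a space of dimension $O(1)$.

For large $d$ one of the monomial sections of $\Lambda$ has no zeros off $B$. A non-zero element of the span of $H^0(\Lambda)\cdot H^0(\Lambda)$, divided by the square of this section, is a regular function on $Z\setminus B$ supported in a translate of $2sR$. Multiplying it by the monomials from a translate of $(1-2s)R$, we get a number of independent sections of $L$ that is of order $d^n$. So it cannot vanish on $\Crit F$, and part 1 follows from lemma~\ref{crit}.

In part 2, on the polytope with index $I$ we can write
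$$\dot F=\sum_m\lambda_I(m)F_mx^m+\sum_{a\in I,\,j\notin I}c^I_{aj}\mathfrak n_{aj}F,$$
with $\lambda_I$ an affine function. On the common facet of the polytopes $I$ and $I\cup\{i\}$ the divisor $K+B+X$ is ample, so no non-zero vector field there is tangent to $B+X$. Hence $\lambda_I=\lambda_{I\cup\{i\}}$ on this facet, and $c^I_{aj}=c^{I\cup\{i\}}_{aj}$ whenever both are defined.

It follows that $c^I_{aj}$ does not depend on $I$. Expand $\lambda_I$ in the basis $k-m_0,\ldots,k-m_n$. Adding $i$ to $I$ changes only the $i$-th coefficient. As $n\geq 2$, the non-empty proper subsets that contain a given index are connected by such moves, and so are those that do not. So the $i$-th coefficient depends only on whether $i\in I$. Thus the $\lambda_I$ are the restrictions of one function $\lambda+\sum c_ib_i$ with $\lambda$ affine.$\clubsuit$

\subsection{The period map and the GIT quotient}

Set $s_0=(n+1)/d$. Let $\V$ be the sum of the twisted cohomologies of $f\in U$, with $p$ a vertex of $P$ and $s$ running over the Galois conjugates of $s_0$ and of $1/d$. It is a summand of the cohomology of $\{y^d=f\}$, so it is $G$-equivariant. For $s=s_0$ the bundle $\Lambda$ is trivial, so $\V$ is immersive.

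Every $s$ that occurs has denominator $\geq d/(n+1)>k$. So no wall is resonant, and $\mathcal W$ is a filling of $U$ with $\kappa\leq d^{n+1}$. Multiplied by a suitable monomial in $t$, the vector field $x_j\partial_i$ on $\Pi$ extends to $\mathcal W$ and equals $\mathfrak n_{ij}$ on $S$. Hence the limit period map is $H$-invariant.

The limit variation is immersive on $\mathcal S$. Indeed, some conjugate of $1/d$ lies in $(1/5,1/3)$. By lemma~\ref{outer} it only remains to consider $\dot F=x^\beta$ when $r=n+1$. This vector is not trivial on the central cell, where $\Lambda$ is trivial for $s=s_0$.

Set $M=\tilde U/G$ and $\Sigma=\tilde S/(H\rtimes(T\times\T_1))$. Both are smooth affine varieties. Let $Y$ be the normalisation of $Y_0$ in the function fields of the components of $M$. Then $M$ is open and dense in $Y$, and the period map lifts to $\varphi:\tilde{\mathcal W}\to Y$, which induces $\varphi:\Sigma\to Y$.

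The group $G$ does not act on $\mathcal W$, so proposition~\ref{fill} does not apply. Instead we will apply lemma~\ref{local} to slices, and for this we must compare $Y$ with the GIT quotient. Let $\pi:Y\dashrightarrow\p\Pi/\!/\SL_{n+1}(\C)$ be the natural rational map.

\begin{lemma}\label{git}
Let $(\sigma_l)$ be a sequence in $\Sigma$ with $\varphi(\sigma_l)\to y\in Y$. Then $\pi$ is regular at $y$. After passing to a subsequence, the $\sigma_l$ have representatives whose central parts converge to a stable form $f_0\in\Pi_0$, and $\pi(y)=[f_0]$.
\end{lemma}

{\bf Proof.} Set $J_c(f)=\int_{\C\p^n}\|f\|^{-2c}$, using the Fubini--Study metric. By \cite[Theorem 0.2]{dk}, if $J_c$ is finite at some form, then it is finite and continuous near that form; the same holds for integrals over compact sets.

For $f\in U$ the number $J_{s_0}(f)$ is, up to a constant, the squared Hodge norm of the generator $\omega_f=f^{-s_0}\omega$ of $H^0(\Lambda)$, where $\omega$ is the Euler form. Near $y$ choose a holomorphic frame $\zeta$ of this Hodge line on $Y$. Then on $\tilde U$
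\begin{equation}\label{norm}
J_{s_0}=|u|^2\|\zeta\|^2,
\end{equation}
where $u^d$ is holomorphic and invertible. Let $\mathcal G\subset Y\times\Pi$ be the closure of the image of $\tilde U$.

\smallskip

\emph{Step 1: choice of $f_0$.} The point $\beta$ is interior to the Newton polytope of each central part. Acting by $T$ we may therefore assume that the central parts satisfy $\sum|f_m|^2=1$ and $\sum|f_m|^2m=\beta$. Let $f_0=x^kg$ be the limit of a subsequence. Then $(y,f_0)\in\mathcal G$, and $\beta$ lies in the Newton polytope of $f_0$.

Let us show that $J_c(f_0)<\infty$ for $c<s_0$. Cover the torus of $\C\p^n$, with bounded overlaps, by translates of one compact box. A non-zero form of degree $r$ has multiplicity $\leq r<1/c$ everywhere. So the integral of its $(-2c)$-th power over the box is bounded on the unit sphere of $\Pi_{r,n}$. Hence on each translate the mean of $\|f_0\|^{-2c}$ is at most a constant times $(\max_m\|(f_0)_mx^m\|)^{-2c}$, which is at most a constant times $\|x^\beta\|^{-2c}$. This function is integrable, since $c\beta_i<1$.

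\smallskip

\emph{Step 2: $J_{s_0}(f_0)$ is finite.} Choose an algebraic arc $f_\tau$ in $\tilde U$ that tends to $(y,f_0)$. By \L ojasiewicz's inequality $J_{1/2}(f_\tau)$ is bounded by a power of $1/|\tau|$. By step 1, $J_c(f_\tau)$ is bounded for $c<s_0$. H\"older's inequality gives $J_{s_0}(f_\tau)\leq C_\epsilon|\tau|^{-\epsilon}$ for all $\epsilon>0$. So by (\ref{norm}) the function $u^d$ has a removable singularity on the arc. Thus $J_{s_0}(f_\tau)$ is bounded, and $J_{s_0}(f_0)<\infty$ by Fatou's lemma.

It follows that $f_0$ is stable. Otherwise $\lambda(t)f_0$ would be bounded as $t\to0$ for some non-trivial one-parameter subgroup $\lambda$ of $\SL_{n+1}(\C)$. The measure $|\omega_f|^2$ depends equivariantly on $f$, so infinitely many disjoint translates of a small ball would have $|\omega_{f_0}|^2$-measure bounded below.

\smallskip

\emph{Step 3: $\pi$ is regular at $y$.} Suppose not. As $Y$ is normal, the fibre over $y$ of the closure of the graph of $\pi$ is connected, so it has positive dimension at $[f_0]$. Since $f_0$ is stable, there is then a disc $f_\tau$ through $f_0$, not contained in an orbit, with $(y,f_\tau)\in\mathcal G$. The function $\log J_{s_0}-\log\|\zeta\|^2$ is continuous on $\mathcal G$ near $(y,f_0)$. By (\ref{norm}) it is pluriharmonic on a dense Zariski open subset, hence on a resolution. Therefore $\log J_{s_0}(f_\tau)$ is harmonic in $\tau$.

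We now argue as F.~Ambro does in \cite[Proposition 2.1]{amb}. Over a smaller disc of general $\tau$ take a simultaneous log resolution of the hypersurfaces $\{f_\tau=0\}$. Let $\sum a_iE_i$ be the divisor of $\omega_{f_\tau}$ on it, and $E$ the sum of the $E_i$ with $a_i\notin\Z$. We have $a_i>-1$ for all $i$, and $a_i<0$ if $E_i$ is not exceptional. So $E'=\sum\lceil a_i\rceil E_i$ is effective and exceptional, and $\omega_{f_\tau}$ spans the smallest Hodge piece $H^0(\mathcal O(E'))$ of the twisted cohomology of the complement of $E$.

This Hodge line has zero curvature. By Griffiths' curvature formula the Kodaira--Spencer class vanishes in $H^1(T(-\log E)(E'))$. Thus $\partial_\tau$ lifts along each fibre to a vector field that is tangent to $E$ and has poles only on exceptional divisors. By Hartogs' theorem it descends to a holomorphic vector field along $\C\p^n$, tangent to the family of hypersurfaces. So the disc is tangent to the $G$-orbits, a contradiction.$\clubsuit$

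\subsection{Comparison of the Euler characteristics}

\begin{Prop}\label{step1}
We have $e(\M_{d,n})\geq d^{-O(1)}e(\mathcal S)$.
\end{Prop}

{\bf Proof.} The generic stabiliser of $G$ on $U$ has order $d$, so $e(M)\leq|Q|\,e(\M_{d,n})$. As in (\ref{gerbe}), $e(\Sigma)\geq|Q|\,e(\mathcal S)/\kappa$. By theorem~\ref{mather} it suffices to find an integer $N=d^{O(1)}$ such that $N\varepsilon(M)-\varepsilon(\Sigma)$ is positive on $Y$. This is a local question, and it is trivial outside the closure of $\varphi(\Sigma)$. So let $y$ and $f_0$ be as in lemma~\ref{git}.

The coordinate hyperplanes are the only components of multiplicity $>r$ of a form in $\Pi_0$. Hence $Gf_0\cap\Pi_0$ consists of at most $(n+1)!$ orbits of $T$, and the stabiliser of $f_0$ in $G$ has order $d^{O(1)}$. Let $f=x^kg$ represent one of these $T$-orbits. As $f$ is stable, $\beta$ is interior to its Newton polytope. Since $\beta_i\leq k+1$, the form $g$ is not divisible by any $x_i$. So the vectors $\mathfrak n_{ij}f$ are independent. They are congruent to the $x_j\partial_if$ modulo $\Pi_0$.

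Take an affine subspace of $\Pi_0$ through $f$ that is complementary to the tangent space of $Tf$. Take also a $\T_1$-stable complement of the span of the $\mathfrak n_{ij}f$ in the span of the non-central monomials. Their sum $\Pi'$ is a $\T_1$-stable slice to $Gf$. The restriction of $\mathcal W$ to $\Pi'\times\C^{n+1}$ is a filling of $U\cap\Pi'$; we use the notation $M^+$, $M^\circ$, $S^+$ for this filling.

Let $\mathcal B$ be a small neighbourhood of $\pi(y)$, and $\mathcal B'$ the component through $f$ of its preimage in $\Pi'$. Then $\mathcal B'\to\mathcal B$ is finite, and $G\times\mathcal B'$ is a covering of degree $d^{O(1)}$ of the preimage of $\mathcal B$ in $\Pi$. Let $Y'$ be a small neighbourhood of $y$ with $\pi(Y')\subset\mathcal B$. Let $\Omega\subset M^+$ consist of the points over $Y'$ with $F_t\in\mathcal B'$. It is open in $\varphi^{-1}(Y')$, and it is closed because $\mathcal B'\to\mathcal B$ is proper. We make two observations.
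\begin{itemize}
\item The map $M^\circ\cap\Omega\to M\cap Y'$ is a covering of degree $d^{O(1)}$.
\item The map $S^+\cap\Omega\to\Sigma\cap\varphi^{-1}(Y')$ is a finite covering of a union of components. Indeed, every $F\in S$ with central part in $\mathcal B'$ has exactly one $H$-translate in $\Pi'$, and $T\times(\mathcal B'\cap\Pi_0)$ is \'etale and proper over the preimage of $\mathcal B$ in $\Pi_0$.
\end{itemize}
In particular, lemma~\ref{local} applies to $\Omega$. By lemma~\ref{git}, if $Y'$ is small, then the coverings of the second kind, taken for all representatives $f$, are jointly surjective. Each component of $M\cap Y'$ or of $\Sigma\cap\varphi^{-1}(Y')$ has a positive function $\varepsilon$. So for a suitable $N=d^{O(1)}$ the three functions
$$N\varepsilon(M)-\sum_f\varepsilon(M^\circ\cap\Omega),\quad\sum_f\big(\varepsilon(M^\circ\cap\Omega)-\varepsilon(S^+\cap\Omega)\big),\quad\sum_f\varepsilon(S^+\cap\Omega)-\varepsilon(\Sigma)$$
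are positive on $Y'$. Their sum is $N\varepsilon(M)-\varepsilon(\Sigma)$.$\clubsuit$

\section{Splitting off a simplex}\label{second}

Frame all facets of $\nabla$. Let $\mathcal A_q$ be the quotient stack of the space of non-degenerate polynomials on $\nabla$ by the torus whose cocharacters are the integral affine functions. In this section we prove the following.

\begin{Prop}\label{step2}
We have $e(\mathcal S)\geq d^{-O(1)}e(\mathcal A_q)$.
\end{Prop}

\subsection{The second degeneration}

Let $\Psi$ be the lattice of integral affine functions on $\nabla$, extended by zero to the other lattice points of $P$. If $r=n+1$, we add the indicator function of $\beta$ to $\Psi$. Let $\T_2$ be the corresponding torus. Take a $\psi$ with value $c$ at $v_0$ and values $c_1>\cdots>c_n>0$ at the other vertices of $\nabla$, where $c>(q+1)c_1$. If $r=n+1$, let $\psi(\beta)$ be negative and comparatively small.

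Such a $\psi$ is convex on each $P_I$ separately. It subdivides an outer cell with $0\notin I$ into $P_I'$ and simplices, along walls of the form
\begin{equation}\label{walls}
\sum_{i\in I}b_i/q_i+\sum_{j\notin I,\,j\neq 0}(m_j-k)=1,\qquad q_i\in\{q,q+1\}.
\end{equation}
For $I=\{1,\ldots,n\}$ one of these simplices is $\nabla$. In the central cell a unimodular corner at $v_0$ is cut off, and if $r=n+1$ the rest is coned from $\beta$.

A face of the subdivision that contains both points of $\nabla\cup\{\beta\}$ and other lattice points is a join of two faces with independent affine spans. A polynomial that is non-degenerate on these two faces is non-degenerate on the join. So applying (\ref{chart}) to $\prod\delta_{P_I}$ on $S^\flat$, with $T_0=T\times\T_1$, we get as boundary stratum a product
$$\mathcal F\times\mathcal A_q,\qquad\mathcal F=[\Phi^\flat/(T\times\T_1)].$$
Here $\Phi^\flat$ is an affine open subset of the space of polynomials supported outside $\nabla\cup\{\beta\}$ that satisfy the linear equations of $S^\flat$. Its elements are non-degenerate on all $P'_I$. The torus $\T_2$ absorbs the coefficient of $x^\beta$, and also the action of $T\times\T_1$ on the coefficients in $\nabla$.

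On $\Phi^\flat$ we have the semi-invariant units $F_{v_1},\ldots,F_{v_n}$, $\Delta_0,\ldots,\Delta_n$, and the coefficient at the new vertex $v_0+(q+1)(e_0-e_1)$. Their weights are independent. Indeed, up to a factor, the only cocharacter that fixes the first $2n+1$ of them is $\max(m_0-k,0)$, and it is non-zero at the new vertex. So the stabilisers are finite. Setting these units equal to $1$, we get a smooth affine variety $\Phi$ that is a finite \'etale cover of $\mathcal F$ of degree $d^{O(1)}$.

We now choose a new variation on $\mathcal S$, with a separate exponent for each cell. For an outer cell, neither the hyperplanes (\ref{walls}) nor the framed facets contain the common face of the open facets. Let $p$ be a lattice point of that face that lies on none of them, and let $s\in(1/5,1/3)$ have a sufficiently large prime denominator of size $d^{O(1)}$. Then none of them is resonant. If $r=n+1$, we also use the central cell, with a fixed general interior point $p$ and a fixed $s<1/(n+1)$; here $\Lambda$ is trivial.

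By lemma~\ref{nearby} we obtain a filling with $\kappa=d^{O(1)}$. By lemma~\ref{outer} the variation is immersive on $\mathcal S$, and the twisted cohomologies of the $P_I'$ are immersive on $\mathcal F$. Torelli holds on $\nabla$ by lemma~\ref{crit}: the scheme $\Crit F$ is a complete intersection of forms of degree $q$ in $\C\p^n$, while $\Lambda=\mathcal O(a)$ with $0\leq a<sq<q/2$. Proposition~\ref{fill} now gives
$$e(\mathcal S)\geq d^{-O(1)}e(\mathcal F)\,e(\mathcal A_q)\geq d^{-O(1)}e(\Phi)\,e(\mathcal A_q).$$
As $e(\Phi)$ is a non-negative integer, proposition~\ref{step2} follows from the next lemma.

\subsection{Non-vanishing}

\begin{lemma}\label{nonzero}
We have $\chi(\Phi)\neq 0$.
\end{lemma}

{\bf Proof.} For each $I\neq\varnothing$ let $(Z_I,L_I,B_I)$ correspond to $P_I'$. Choose the point $m_*$ of section~\ref{critical} to be a lattice point far from the framed facets, and write $\rho_I=x^{m_*}$. Let $F_I$ be the part of $F\in\Phi$ supported in $P_I'$. The function $F_I/\rho_I$ has $\mu_I$ critical points, counted with multiplicity, and its critical values are non-zero. We have
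\begin{equation}\label{count}
\mu_I=n!\,\mathrm{vol}\,P_I'+O(d^{n-1})>h^0(L_I)+1,
\end{equation}
since $h^0(L_I)=\mathrm{vol}\,P_I'+O(d^{n-1})$ and $n\geq 2$. Set $l=\sum\mu_I$. Let $\mathcal Z\subset\Phi\times(\C^*)^l$ be an irreducible component of the set of pairs $(F,c)$ such that, for each $I$, the $I$-th block of $c$ lists the critical values of $F_I/\rho_I$ in some order.

\smallskip

\emph{Step 1: a perverse sheaf that detects $\mathcal Z$.} Let $\Pi_I$ be the set of sections of $L_I$ that are non-degenerate along $B_I$. Take the universal hypersurface over $\Pi_I$ in a toric resolution of $Z_I$, and let $\mathcal R_I$ be ${}^pH^0$ of the direct image of its constant perverse sheaf. The singular points of the fibres are isolated and lie off $B_I$. So the function of $\mathcal R_I$ is a constant plus or minus the total Milnor number. Off the zero section, its characteristic variety consists of the multiples of the evaluations at singular points.

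Consider the map
$$\iota:\Phi\times(\C^*)^l\to\prod_I\Pi_I^{\mu_I},\qquad(F,c)\mapsto(F_I-c_{I,a}\rho_I)_{I,a}.$$
It is non-characteristic for the exterior product of the $\mathcal R_I$, since $\rho_I$ does not vanish at singular points. So the shifted pullback $\mathcal P$ of this product is perverse, and its characteristic cycle contains the conormal variety of $\mathcal Z$. Integrating over each factor $\C^*$ in turn, we get
$$\chi(\mathcal P)=\pm\chi(\Phi)\prod_I\mu_I^{\mu_I}.$$

Pull $\mathcal P$ back to the level cover and push it forward to $Y_0\times(\C^*)^l$. This map is affine and is an immersion. So the result is perverse, and its characteristic cycle contains the conormal variety of the closure of the image of a lift of $\mathcal Z$. By theorem~\ref{mather} it remains to show that $\mathcal Z\to(\C^*)^l$ is generically finite, and that the closure $\mathcal V$ of its image has finite stabiliser.

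\smallskip

\emph{Step 2: the monodromy of the critical points.} The variety $Z_I\setminus B_I$ is a product of an affine space and a torus. Add to $F_I/\rho_I$ a general polynomial of degree $\leq 3$ in its coordinates. This affects neither the other cells nor the equations of $\Phi$. Such polynomials take arbitrary differentials at any two distinct points. So the variety of triples (a polynomial, two distinct critical points of the sum) is irreducible. Hence the critical points are simple for general $F$, and the Galois group of their ordering acts 2-transitively on each block.

\smallskip

\emph{Step 3: the stabiliser.} The derivative of $\log c_{I,a}$ along $\dot F$ is the value of $\dot F_I/F_I$ at the corresponding critical point. Suppose these values are equal within each block. Then $\dot F$ is trivial on every $P'_I$ by lemma~\ref{crit}, so $\dot F=0$ by lemma~\ref{outer} and the definition of $\Phi$. Thus $\mathcal Z\to\mathcal V$ is generically finite, and no non-zero vector that is constant on each block is tangent to $\mathcal V$ at a general point.

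Let $\mathfrak h\subset\C^l$ be the Lie algebra of the stabiliser of $\mathcal V$. It is invariant under the Galois group. Its projection to the $I$-th block has dimension at most $h^0(L_I)$, which is less than $\mu_I-1$ by (\ref{count}). By 2-transitivity this projection consists of constant vectors. Hence $\mathfrak h=0$.$\clubsuit$

\section{Degeneration into quadrics}\label{third}

Write $\nabla=\{0=z_0\leq z_1\leq\cdots\leq z_n\leq q\}$. As $q$ is even, the hyperplanes $z_i-z_j\in2\Z$ define a regular triangulation of $\nabla$ into doubled unimodular simplices, the \emph{alcoves}. Every lattice point is a vertex or the midpoint of an edge. The numbers of vertices and edges are
\begin{equation}\label{ve}
V=\frac{d^n}{n!\,(2n+2)^n}+O(d^{n-1}),\qquad E=(2^n-1)V+O(d^{n-1}).
\end{equation}

\begin{Prop}\label{step3}
We have $e(\mathcal A_q)\geq 3^{E-V+1}/(2n+2)^V$.
\end{Prop}

{\bf Proof.} We use all exponents with $s=1/2$ and $p=(2a_1,\ldots,2a_n)$, where $(a_1,\ldots,a_n)$ is a permutation of $(\frac1{n+1},\ldots,\frac n{n+1})$. Neither the walls nor the facets of $\nabla$ are resonant. Torelli holds on $\nabla$ as in section~\ref{second}, since $\Lambda=\mathcal O(a)$ with $0\leq a<q/2$.

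The inward normals of an alcove are $z_{w(i+1)}-z_{w(i)}$ for some cyclic ordering $w$ of $0,\ldots,n$. So for one of our exponents all its facets satisfy $s\alpha(p)\equiv\frac1{n+1}\pmod\Z$. These $n+1$ fractions add up to $1=2s$, so $\Lambda$ is trivial and Torelli holds on the alcove.

Let $\Psi$ be the lattice of functions that are integral and affine on each alcove and vanish on one fixed alcove. Such a function is even at all vertices, so $s\ell_C(p)\in\frac1{n+1}\Z$ for every alcove $C$. By lemma~\ref{nearby} we have $\kappa\leq(n+1)^V$.

On the boundary stratum the vertex coefficients are units, and the full torus acts on them through an isogeny of degree $2^{V-1}$. Setting them equal to $1$ we get an open set $\mathcal C\subset\C^E$, with one coordinate $y_\epsilon$ for each edge $\epsilon$. On an alcove $F$ is the quadratic form whose matrix has $2$ on the diagonal and the $y_\epsilon$ off it. So $\mathcal C$ is the set where no principal minor of any of these matrices vanishes. By proposition~\ref{fill},
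$$e(\mathcal A_q)\geq e(\mathcal C)/(2n+2)^V.$$

The minors and the functions $y_\epsilon-2$ embed $\mathcal C$ as a closed subvariety of a torus. By \cite[Theorem 1]{huh}, $e(\mathcal C)$ is the number of critical points of a product of general powers of these functions. Taking the powers real and positive, we get a maximum in each bounded component of $\mathcal C(\mathbb R)$, as in Varchenko's argument for hyperplane arrangements. It remains to find $3^{E-V+1}$ components inside the cube $(-2,2)^E$.

Write $y_\epsilon=2\cos\theta_\epsilon$ with $\theta_\epsilon\in(0,\pi)$. The minor of a triangle with angles $\theta_1,\theta_2,\theta_3$ vanishes exactly when
$$\theta_3=|\theta_1-\theta_2|\quad\mbox{or}\quad\theta_3=\min(\theta_1+\theta_2,\,2\pi-\theta_1-\theta_2).$$
For general $\theta_1,\theta_2$ these two values cut $(0,\pi)$ into three intervals. Which of the three contains $\theta_3$ is constant on each component.

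A regular triangulation is shellable. In a shelling, each simplex after the first adds either no edges, or one edge, or one vertex and $n$ edges. So we can order the edges in such a way that all but $V-1$ of them complete a triangle with two earlier edges. Choosing the angles in this order, we have three intervals to choose from at each of these $E-V+1$ edges. Each sequence of choices is realised on an open set, and different sequences give different components.$\clubsuit$

The lower bound in theorem~\ref{growth} follows from propositions~\ref{step1}, \ref{step2} and~\ref{step3} and formula~(\ref{ve}).

\section{The upper bound}\label{upper}

We use the Cayley trick and Newton polytopes, in the manner of Adolphson and Sperber's estimates for exponential sums. Set $N=\dim\Pi$ and $D=d^n$.

\begin{lemma}\label{newton}
If $R$ is a non-zero Laurent polynomial in $M\geq 1$ variables, then the Euler characteristic of $\{R=0\}\subset(\C^*)^M$ is, in absolute value, at most $M!$ times the volume of the Newton polytope of $R$.
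\end{lemma}

{\bf Proof.} By \cite[Theorem 1]{huh} applied to $\{R\neq 0\}$, this absolute value is the number of critical points of $x^uR^{u_0}$ for general exponents. These are isolated solutions of the system $u_iR+u_0x_i\partial_iR=0$, and we apply Kouchnirenko's bound.$\clubsuit$

We have $\chi([U/T])=(n+1)!\,\chi([U/G])$. Divide $U$ into at most $2^N$ pieces according to which coefficients are non-zero. On each piece, setting $n+1$ coefficients with independent weights equal to $1$ gives a finite \'etale cover of the quotient by $T$. So it suffices to prove that $|\chi(U\cap\mathcal L)|\leq\exp(O(d^n))$ for every $\mathcal L\subset\Pi$ in which each coefficient is $0$, is $1$, or ranges over $\C^*$.

Fix a flag $\C\p^0\subset\cdots\subset\C\p^n$ with affine cells $\mathbb A^0,\ldots,\mathbb A^n$. Set $s_j(f)=\chi(\Sing f\cap\mathbb A^j)$, where $\Sing f$ is the singular locus of $\{f=0\}$. Suppose $f$ is singular, and let $j$ be the least index such that $\Sing f$ meets $\C\p^j$. The intersection is then both projective and affine, hence finite, and $1\leq s_j(f)\leq D$ by B\'ezout's theorem. Therefore
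\begin{equation}\label{sieve}
1_U=\prod_{j=0}^n\prod_{i=1}^D\Big(1-\frac{s_j}{i}\Big).
\end{equation}

The integral over $\mathcal L$ of a monomial of degree $a$ in the $s_j$ is the Euler characteristic of the variety $\mathcal I$ of tuples $(f,x^{(1)},\ldots,x^{(a)})$, where $f\in\mathcal L$ and each $x^{(b)}$ is a singular point of $f$ in a prescribed cell. Introduce new variables $w_{b,i}$ and set $R=\sum w_{b,i}\,\partial_if(x^{(b)})-1$. The hypersurface $\{R=0\}$ is an affine bundle over the complement of $\mathcal I$, so $|\chi(\mathcal I)|\leq 1+|\chi(\{R=0\})|$.

There are $M\leq N+(2n+1)a$ variables. The polynomial $R$ has degree $\leq 1$ in $f$, degree $\leq 1$ in $w$, and degree $\leq d$ in the at most $na$ variables $x$. So its Newton polytope lies in a simplex of normalised volume at most $3^Md^{na}$, and the same is true on each coordinate subspace. Cutting the ambient space into at most $2^M$ tori and using lemma~\ref{newton}, we get
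$$|\chi(\mathcal I)|\leq 2\cdot 6^{N+(2n+1)a}D^a.$$
Expanding (\ref{sieve}), we conclude that
$$|\chi(U\cap\mathcal L)|\leq 2\cdot6^N\prod_{i=1}^D\Big(1+\frac{6^{2n+1}D}{i}\Big)^{n+1}=2\cdot 6^N\binom{(6^{2n+1}+1)D}{D}^{n+1}.$$
The right hand side is $\exp(O(d^n))$. This completes the proof of theorem~\ref{growth}.$\clubsuit$

\end{document}
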